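\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\title{Leibniz algebras of cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lz}{_{\mathrm{Lie}}}
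\newcommand{\leib}{\mathsf{Leib}}
\newcommand{\lie}{\mathsf{Lie}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ww}{\widetilde{w}}

\begin{document}

\begin{abstract}
A free Leibniz algebra has cohomological dimension one and, in characteristic zero, its Pirashvili complex has homology only in degree one. This paper shows that these properties do not characterize freeness: the Stallings--Swan theorem fails for Leibniz algebras. Over every field there is a one-relator Leibniz algebra that is not free, but becomes free when one free generator is adjoined. Hence retracts of free Leibniz algebras need not be free, cancellation fails and, in characteristic other than two, free Leibniz algebras have non-linearizable involutions.

The projective Leibniz algebras of finite rank are classified by the Andrews--Curtis classes of balanced presentations of the zero Lie algebra. A normal form for these classes is obtained in rank two. It shows that the Lie analogue of the Andrews--Curtis conjecture is false, and that stably free Leibniz algebras occur in families of arbitrarily large dimension.
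\end{abstract}

\maketitle

\section{Introduction}

A Leibniz algebra $\g$ has a largest Lie quotient $\g\lz$, and much of the homology theory of Leibniz algebras measures the difference between the two. In characteristic zero, this difference is captured by the subcomplex $\lie(s\g)$ of the Leibniz complex that was found by Pirashvili \cite{Pir19}. He conjectured that, for $\g$ free, its homology is concentrated in degree one. Mostovoy \cite{Mos} proved this, and Powell \cite{Pow} gave a second proof using the primitive filtration of the Leibniz complex. Together with the vanishing of the Leibniz cohomology of free algebras in degrees above one \cite{LP93}, this says that free Leibniz algebras are homologically as simple as possible.

This paper treats the converse: can freeness be recognized homologically? For groups it can, since a group of cohomological dimension one is free, by the theorem of Stallings and Swan \cite{St,Sw}. Bourbaki raised the question for Lie algebras, and Mikhalev, Umirbaev and Zolotykh \cite{MUZ} found a counterexample in each characteristic $p>2$; see \cite{Zus} for the history. For Leibniz algebras the answer is negative over every field $\kk$, characteristic zero included. Writing $\leib(V)$ for the free Leibniz algebra on $V$ and $\amalg$ for the coproduct, the main result is:

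\begin{THM}[Theorem \ref{thm:main}]
\label{THM:main}
Let $\p$ be the Leibniz algebra with generators $X,Y,T$ and the single relation
\[
X=Y+TY+XX+((X-Y)Y)(XY).
\]
Then $\p$ is not free, whereas $\p\amalg\leib(\kk)\cong\leib(\kk^3)$.
\end{THM}

In particular, $\p$ is a retract of a free algebra. Thus $HL^n(\p,M)=0$ for all $n\geq 2$ and all representations $M$, and the converse to Pirashvili's conjecture is false. In fact, $\p$ cannot be told apart from $\leib(\kk^2)$ by its Lie quotient, by its nilpotent quotients or by the homology of its primitive filtration (Proposition \ref{prop:invisible}). Theorem \ref{THM:main} also settles the retract problem and the cancellation problem for free Leibniz algebras in the negative. Nothing of the kind can happen for Lie algebras, where subalgebras of free algebras are free.

The example is explained by a classification of the projective Leibniz algebras, i.e., of the retracts of free ones. Let $F_n$ be the free Lie algebra on $x_1,\ldots,x_n$ and let $\N_n$ be the set of tuples $(f_1,\ldots,f_n)$ that generate $F_n$ as an ideal. These are the balanced presentations of the zero Lie algebra. As for groups \cite{AC}, one has \emph{Andrews--Curtis moves}: a relator may be rescaled, or modified by an element of the ideal generated by another relator.

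\begin{THM}[Theorem \ref{thm:classification}]
\label{THM:class}
The isomorphism classes of projective Leibniz algebras $\g$ with $\dim \g/\g\g=n$ are in bijection with the classes of $\N_n$ under Andrews--Curtis moves and automorphisms of $F_n$. The algebra is free if and only if the presentation can be transformed into $(x_1,\ldots,x_n)$ by Andrews--Curtis moves.
\end{THM}

So the freeness of projective Leibniz algebras is precisely the Lie analogue of the Andrews--Curtis conjecture. For two generators, this problem admits a complete solution. Say that a presentation is \emph{reduced} if its degree cannot be lowered by a linear change of the relators followed by one move.

\begin{THM}[Theorem \ref{thm:normal}]
\label{THM:normal}
Each Andrews--Curtis class in $\N_2$ contains a reduced presentation. It is unique up to linear changes of the relators and, when one relator has smaller degree than the other, modification of the larger by the ideal generated by the smaller.
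\end{THM}

Reduced presentations of degree greater than one exist, so the Andrews--Curtis conjecture is false for Lie algebras. It is false even for presentations that become trivial after one stabilization, and there are many of these:

\begin{THM}[Theorems \ref{thm:main} and \ref{thm:moduli}]
\label{THM:moduli}
To each $w\in[F_2,F_2]$ is associated a Leibniz algebra $\p_w$ such that $\p_w\amalg\leib(\kk)\cong\leib(\kk^3)$, and $\p_w$ is free only for $w=0$. The algebras $\p_w$, for $w$ homogeneous of odd degree, are pairwise non-isomorphic.
\end{THM}

\begin{COR}[Corollary \ref{cor:linear}]
If $\kk$ has characteristic other than two and $n\geq3$, then $\aut(\leib(\kk^n))$ contains infinitely many conjugacy classes of involutions that are not conjugate to linear automorphisms.
\end{COR}

The closest earlier work on free Leibniz algebras is that of Mikhalev and Umirbaev \cite{MU}, who showed that subalgebras need not be free and proved the analogue of the Jacobian conjecture; automorphisms in rank two are studied in \cite{AMU}. The description of a Leibniz algebra as a module mapping to a Lie algebra is due to Loday and Pirashvili \cite{LP93,LP98}. The proof of Theorem \ref{THM:normal} is a peak reduction argument of the kind that goes back to Whitehead, and it rests on Shirshov's work on one-relator Lie algebras \cite{Sh62}. Two further devices are borrowed. Eliminating a generator from a visibly trivial presentation is a known source of candidate counterexamples for groups \cite{MMS}, and deducing non-linearizability from the failure of cancellation is standard in affine geometry.

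The limits of these results are as follows. Non-freeness is proved only for $\dim\g/\g\g=2$, and it is not decided whether every projective Leibniz algebra of finite rank is stably free, i.e., whether the \emph{stable} Andrews--Curtis conjecture holds for Lie algebras (see Remark \ref{rem:open}). The examples have free Lie quotient, so they say nothing about Bourbaki's question for Lie algebras. Nor do they bear on Pirashvili's other recognition problem, which concerns semisimplicity \cite{Pir13}.

\subsection{Notation and conventions}
The field $\kk$ is arbitrary; characteristic zero is assumed only where Pirashvili's complex appears. Lie algebras satisfy $[a,a]=0$.

Modules over a Lie algebra $\h$ are right modules, and the action of $u\in U\h$ is written $m\cdot u$. For the adjoint module, $a\cdot b=[a,b]$. The ideal of $\h$ generated by an element $g$ is therefore $(g)=g\cdot U\h$.

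\begin{nota}
\
\begin{enumerate}
\item $U_n:=UF_n$ is the free associative algebra on $x_1,\ldots,x_n$. It contains $F_n$.
\item For $0\neq a\in U_n$, $\deg a$ is the greatest length of a word that occurs in $a$, and $\deg 0:=-\infty$.
\item $\ell(a)$ is the leading word of $a$, where words are ordered first by length and then lexicographically, with $x_1>\cdots>x_n$.
\end{enumerate}
\end{nota}

\tableofcontents

\part{Projective Leibniz algebras}

\section{Background}

\subsection{Leibniz algebras as modules}

A Leibniz algebra is a vector space $\g$ with a bilinear product such that $a(bc)=(ab)c-(ac)b$. The span of the squares $aa$ is an ideal, with quotient the Lie algebra $\g\lz$; the class of $b$ is written $\overline b$. The formula $a\cdot\overline b:=ab$ makes $\g$ a $\g\lz$-module and $\g\to\g\lz$ a morphism of modules \cite{LP93}. The \emph{rank} of $\g$ is the dimension of $\g/\g\g\cong\g\lz/[\g\lz,\g\lz]$.

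In the other direction, one has the following construction \cite{LP98}.

\begin{lem}
\label{lem:construct}
For $\h$ a Lie algebra and $\pi:M\to\h$ a morphism of $\h$-modules, the product $ab:=a\cdot\pi(b)$ makes $M$ a Leibniz algebra, and $\pi$ is a morphism of Leibniz algebras.
\end{lem}

\begin{proof}
One has $\pi(bc)=[\pi b,\pi c]$, whence $a(bc)=a\cdot[\pi b,\pi c]=(ab)c-(ac)b$.
\end{proof}

\begin{lem}
\label{lem:morphism}
Let $\g,\fa$ be Leibniz algebras and $\sigma:\g\lz\to\fa\lz$ a morphism of Lie algebras. A linear map $\psi:\g\to\fa$ is a morphism of Leibniz algebras that induces $\sigma$ if and only if, for all $a,b\in\g$,
\[
\psi(a\cdot\overline b)=\psi(a)\cdot\sigma(\overline b)
\qquad\text{and}\qquad
\overline{\psi(b)}=\sigma(\overline b).
\]
\end{lem}

\begin{proof}
The second condition says that $\psi$ induces $\sigma$. Given this, the first reads $\psi(ab)=\psi(a)\psi(b)$.
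\end{proof}

\begin{lem}
\label{lem:surjection}
For $q:\fa\to\fb$ a surjection of Leibniz algebras, the maps $\ker q\to\ker q\lz$ and $\fa\to\fb\times_{\fb\lz}\fa\lz$ are surjective.
\end{lem}

\begin{proof}
The span of the squares in $\fa$ maps onto the span of the squares in $\fb$. Given $(b,\overline a)$ in the fibre product, $b-q(a)$ lies in the latter, so $a$ can be corrected by squares to give a preimage. The case $b=0$ is the first assertion.
\end{proof}

\subsection{Cohomological dimension}

Loday and Pirashvili \cite{LP93} defined the cohomology $HL^*(\g,M)$ with coefficients in a representation $M$. They showed that $HL^*(\g,-)$ is an Ext functor on the category of representations, and that $HL^2$ classifies the abelian extensions of $\g$, i.e., the surjections onto $\g$ whose kernel has zero product.

\begin{defn}
A Leibniz algebra $\g$
\begin{enumerate}
\item has \emph{cohomological dimension at most one} if $HL^n(\g,M)=0$ for all $n\geq2$ and all $M$; equivalently, if every abelian extension of $\g$ splits;
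\item is \emph{projective} if every surjection onto $\g$ splits; equivalently, if $\g$ is a retract of a free algebra;
\item is \emph{stably free} if $\g\amalg\leib(\kk^m)$ is free for some $m$.
\end{enumerate}
\end{defn}

Clearly (3) implies (2), and (2) implies (1). For Lie algebras, cohomological dimension always refers to Chevalley--Eilenberg cohomology. It is at most one exactly when all abelian Lie extensions split.

\subsection{Free Lie and free associative algebras}

The following classical results hold over any field.

\begin{thm}
\label{thm:classical}
\
\begin{enumerate}
\item \cite{Sh53,Witt} Every subalgebra of a free Lie algebra is free.
\item \cite{Co66,Co85} Every projective $U_n$-module is free. The group $\GL_m(U_n)$ is generated by the elementary matrices and the diagonal matrices with entries in $\kk^\times$.
\item \cite{Co64} The group $\aut(F_n)$ is generated by the automorphisms that replace one generator $x_i$ by $cx_i+v$ and fix the others, where $c\in\kk^\times$ and $v$ lies in the subalgebra generated by the $x_j$, $j\neq i$. In particular, $\aut(F_2)=\GL_2(\kk)$.
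\end{enumerate}
\end{thm}

\section{Characterizing cohomological dimension one}

This Section expresses cohomological dimension one and projectivity in terms of the Lie quotient and its action.

\begin{thm}
\label{thm:cd}
Let $\g$ be a Leibniz algebra and $\h:=\g\lz$.
\begin{enumerate}
\item $\g$ has cohomological dimension at most one if and only if $\h$ has cohomological dimension at most one and $\g$ is a projective $U\h$-module.
\item $\g$ is projective if and only if $\h$ is free and $\g$ is a projective $U\h$-module.
\end{enumerate}
\end{thm}

\begin{proof}
The two statements are proved together. Call a surjection \emph{admissible} if its kernel has zero product in case (1), and always in case (2). By Theorem \ref{thm:classical}(1), a Lie algebra is free if and only if every surjection of Lie algebras onto it splits. So, in both cases, the condition on $\h$ is that admissible surjections of Lie algebras onto $\h$ split.

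Suppose that admissible surjections onto $\g$ split. If $\fe\to\h$ is an admissible surjection of Lie algebras, then $\g\times_\h\fe\to\g$ has the same kernel, hence splits. This gives a morphism $\g\to\fe$ over $\h$. Since $\fe$ is a Lie algebra, the morphism factors through $\h$ and yields a section.

Next, let $q:P\to\g$ be a surjection of $\h$-modules. Apply Lemma \ref{lem:construct} to the composite $P\to\g\to\h$. Then $P$ is a Leibniz algebra, $q$ is a morphism and $P(\ker q)=0$, so $q$ has a multiplicative section $s$. One has
\[
s(a\cdot\overline b)=s(a)s(b)=s(a)\cdot\overline{qs(b)}=s(a)\cdot\overline b,
\]
so $s$ is $\h$-linear. Thus $\g$ is a projective module.

Conversely, suppose that the two conditions hold and let $q:\fe\to\g$ be admissible. By Lemma \ref{lem:surjection}, $q\lz$ is admissible, so it has a section $\sigma:\h\to\fe\lz$. Regard $\fe$ and $\fe\lz$ as $\h$-modules through $\sigma$. The map $\fe\to\g\times_\h\fe\lz$ is $\h$-linear, and it is surjective by Lemma \ref{lem:surjection}. As $\g$ is a projective module, the $\h$-linear map $b\mapsto(b,\sigma(\overline b))$ lifts to an $\h$-linear map $s:\g\to\fe$. This is a section of $q$, and it is a morphism of Leibniz algebras by Lemma \ref{lem:morphism}.
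\end{proof}

\begin{rem}
The algebra $U\h$ is a domain and $a\cdot a=0$ in the adjoint module. Hence a non-zero Lie algebra never has cohomological dimension at most one \emph{as a Leibniz algebra}. In particular, this applies to the examples of \cite{MUZ}.
\end{rem}

\section{Balanced presentations}

The aim of this Section is to prove Theorem \ref{THM:class} and to compare projective algebras with free ones.

\subsection{Andrews--Curtis moves}

Recall that $\N_n$ is the set of tuples $f=(f_1,\ldots,f_n)$ that generate $F_n$ as an ideal. The entries of such a tuple form a basis of $F_n/[F_n,F_n]$.

\begin{defn}
An \emph{Andrews--Curtis move} replaces one entry $f_i$ either by $cf_i$ with $c\in\kk^\times$, or by $f_i+z$ with $z\in(f_j)$ for some $j\neq i$. Write $\sim$ for the equivalence relation on $\N_n$ that is generated by these moves.

A tuple $f$ is \emph{AC-trivial} if $f\sim\mathbf x:=(x_1,\ldots,x_n)$. Its \emph{stabilization} is $f^+:=(f_1,\ldots,f_n,x_{n+1})\in\N_{n+1}$.
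\end{defn}

The group $\GL_n(U_n)$ acts on $\N_n$ by $(fA)_j:=\sum_if_i\cdot A_{ij}$. The group $\aut(F_n)$ acts entrywise and respects $\sim$.

\begin{lem}
\label{lem:orbits}
The classes of $\sim$ are the orbits of $\GL_n(U_n)$. Moreover, $\phi(\mathbf x)\sim\mathbf x$ for all $\phi\in\aut(F_n)$.
\end{lem}

\begin{proof}
Since $(f_j)=f_j\cdot U_n$, the moves are the actions of the generators in Theorem \ref{thm:classical}(2). The automorphisms $\phi$ with $\phi(\mathbf x)\sim\mathbf x$ form a subgroup, which contains the generators in Theorem \ref{thm:classical}(3).
\end{proof}

\subsection{The Leibniz algebra of a presentation}

\begin{defn}
For $f\in\N_n$, let $\g_f$ be the free $U_n$-module with basis $e_1,\ldots,e_n$. It is made into a Leibniz algebra by applying Lemma \ref{lem:construct} to the surjection
\[
\pi_f:\g_f\to F_n,\qquad e_i\cdot u\mapsto f_i\cdot u.
\]
\end{defn}

\begin{prop}
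\label{prop:universal}
Let $f\in\N_n$.
\begin{enumerate}
\item The map $\pi_f$ induces an isomorphism $(\g_f)\lz\cong F_n$.
\item Morphisms $\psi$ from $\g_f$ to a Leibniz algebra $\fa$ correspond bijectively to the data of a morphism $\sigma:F_n\to\fa\lz$ and elements $a_1,\ldots,a_n\in\fa$ with $\overline{a_i}=\sigma(f_i)$. Here $\sigma=\psi\lz$ and $a_i=\psi(e_i)$.
\item $\g_{\mathbf x}$ is the free Leibniz algebra on $e_1,\ldots,e_n$.
\item $\g_{f^+}\cong\g_f\amalg\leib(\kk)$, with the second factor generated by $e_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\fl:=(\g_f)\lz$ and let $C$ be the kernel of $\fl\to F_n$. Since $ab=0$ for $b\in\ker\pi_f$, the ideal $C$ is central. As $F_n$ is free, it follows that $\fl\cong C\times F_n$, so that $\g_f$ has rank $\dim C+n$. On the other hand, the surjectivity of $\pi_f$ gives $\g_f/\g_f\g_f=\g_f\otimes_{U_n}\kk$, which has dimension $n$. Hence $C=0$, proving (1).

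Statement (2) follows from Lemma \ref{lem:morphism}, because $\g_f$ is a free module. For $f=\mathbf x$, the elements $a_i$ are arbitrary and determine $\sigma$, which gives (3). For $f^+$, the element $a_{n+1}$ is arbitrary and determines $\sigma(x_{n+1})$, while the remaining data describe a morphism from $\g_f$. This gives (4).
\end{proof}

\begin{thm}
\label{thm:classification}
Every $\g_f$, $f\in\N_n$, is a projective Leibniz algebra of rank $n$, and every projective Leibniz algebra of rank $n$ is isomorphic to one of these. Moreover, for $f,h\in\N_n$:
\begin{enumerate}
\item $\g_f\cong\g_h$ if and only if $\phi(f)\sim h$ for some $\phi\in\aut(F_n)$;
\item $\g_f$ is free if and only if $f$ is AC-trivial;
\item $\g_f$ is stably free if and only if some iterated stabilization of $f$ is AC-trivial.
\end{enumerate}
\end{thm}

\begin{proof}
The algebra $\g_f$ is projective by Theorem \ref{thm:cd} and Proposition \ref{prop:universal}(1). Conversely, let $\g$ be projective of rank $n$. By Theorem \ref{thm:cd}, $\g\lz\cong F_n$ and $\g$ is a projective $U_n$-module, hence a free one. Its rank as a module is $\dim\g/\g\g=n$. The image of a basis in $F_n$ is a tuple $f\in\N_n$, and $\g\cong\g_f$.

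By Lemma \ref{lem:morphism}, an isomorphism $\g_f\to\g_h$ amounts to an automorphism $\phi$ of $F_n$ together with a basis of the module $\g_h$ that $\pi_h$ sends to $\phi(f)$. Such a basis exists if and only if $\phi(f)=hA$ for some $A\in\GL_n(U_n)$. So (1) follows from Lemma \ref{lem:orbits}.

Taking $h=\mathbf x$ shows that $\g_f$ is free if and only if $f\sim\phi^{-1}(\mathbf x)$ for some $\phi$. This gives (2), again by Lemma \ref{lem:orbits}. Statement (3) follows from (2) and Proposition \ref{prop:universal}(4).
\end{proof}

\subsection{Comparison with the free algebra}

In characteristic zero, Pirashvili's complex is the free graded Lie algebra $\lie(s\g)\subset T(s\g)$ on the suspension of $\g$, with the differential of the Leibniz complex. The following facts about it are used.
\begin{itemize}
\item There is a natural isomorphism $H_1(\lie(s\g))\cong\g\lz$ \cite{Pir19}.
\item For $\g$ free, there is no other homology (\cite{Mos} and \cite[Theorem 5.1]{Pow}).
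\item The primitive filtration of $T(s\g)$ is a natural, increasing, exhaustive filtration by subcomplexes. Its successive quotients are the complexes $S^j(\lie(s\g))$, $j\geq0$ \cite[Theorem 4.2]{Pow}.
\end{itemize}

The lower central series of $\g$ is given by $\gamma_1:=\g$ and $\gamma_{c+1}:=\gamma_c\,\g$.

\begin{prop}
\label{prop:invisible}
For $\g$ a projective Leibniz algebra of rank $n$, there is an injective morphism $\alpha:\leib(\kk^n)\to\g$ that induces isomorphisms on the Lie quotients and on all quotients by terms of the lower central series.

In characteristic zero, $\alpha$ also induces quasi-isomorphisms on Pirashvili's complex, on each term of the primitive filtration and on the Leibniz complex.
\end{prop}

\begin{proof}
Take $\g=\g_f$ and let $\alpha$ send the free generators to lifts of $x_1,\ldots,x_n$, so that $\alpha\lz$ is the identity of $F_n$. Then $\alpha$ is a map of free $U_n$-modules of rank $n$. Let $I\subset U_n$ be the augmentation ideal. In both algebras, $\gamma_{c+1}$ is the product of the whole module with $I^c$. The map $\alpha$ is invertible modulo $I$, since there it is the map induced on $F_n/[F_n,F_n]$. It is therefore invertible modulo each $I^c$, and it is injective because $\bigcap_cI^c=0$.

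Since $\g$ is a retract of a free algebra, the homology of $\lie(s\g)$ is concentrated in degree one. Thus $\alpha$ induces a quasi-isomorphism on Pirashvili's complex. Symmetric powers preserve quasi-isomorphisms in characteristic zero, and the remaining assertions follow.
\end{proof}

\part{Stably free algebras that are not free}

\section{Normal forms in rank two}

This Section determines the Andrews--Curtis classes in $\N_2$. The essential input is Proposition \ref{prop:shirshov}, which says that a principal ideal $(g)$ contains no element of degree at most $\deg g$ other than the multiples of $g$.

\subsection{Planes and adjacency}

A \emph{plane} is the linear span in $F_2$ of a pair belonging to $\N_2$. It has dimension two. All of its bases belong to $\N_2$ and are equivalent under $\sim$, so one can speak of the Andrews--Curtis class of a plane.

\begin{defn}
Two planes are \emph{adjacent via} $g\neq0$ if they both contain $g$ and have the same image in $F_2/(g)$.
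\end{defn}

For fixed $g$, this is an equivalence relation on the planes containing $g$. The planes adjacent to $\langle g,h\rangle$ via $g$ are the $\langle g,h+z\rangle$ with $z\in(g)$. Hence two planes are in the same Andrews--Curtis class if and only if they are joined by a chain of adjacent planes.

\begin{nota}
For a plane $\Pi$, let $\deg\Pi$ be the greatest degree of its elements, and set
\[
\Pi_-:=\{a\in\Pi\mid\deg a<\deg\Pi\}.
\]
This is a subspace of dimension at most one.
\end{nota}

The next Lemma says that there is at most one direction in which to leave a plane without going up.

\begin{lem}
\label{lem:pivot}
Let $\Pi\neq\Pi'$ be planes that are adjacent via $g$. If $\deg\Pi'\leq\deg\Pi$, then $\Pi_-=\kk g$.
\end{lem}

\begin{proof}
Write $\Pi=\langle g,h\rangle$ and $\Pi'=\langle g,h+z\rangle$ with $z\in(g)$. Since the planes are distinct, $z\notin\kk g$, so $\deg g<\deg z$ by Proposition \ref{prop:shirshov}. On the other hand, $z=(h+z)-h$ has degree at most $\deg\Pi$. Thus $g\in\Pi_-$.
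\end{proof}

\subsection{Reduced planes}

\begin{defn}
A plane is \emph{reduced} if no adjacent plane has smaller degree.
\end{defn}

\begin{thm}
\label{thm:normal}
Every Andrews--Curtis class in $\N_2$ contains a reduced plane. Two distinct reduced planes $\Pi,\Pi'$ are in the same class if and only if $\Pi_-=\Pi'_-=\kk g$ for some $g\neq0$ and they are adjacent via $g$.

In particular, the reduced planes in a class all have the same degree, and this degree is one if and only if the class is AC-trivial.
\end{thm}

\begin{proof}
A plane of least degree in its class is reduced, and adjacent planes are in the same class. It remains to consider distinct reduced planes $\Pi,\Pi'$ in the same class. Choose a chain of adjacent planes
\[
\Pi=\Pi_0,\ \Pi_1,\ \ldots,\ \Pi_m=\Pi'
\]
with $m$ minimal, so that consecutive planes are distinct. Put $d_i:=\deg\Pi_i$.

There is no index $0<i<m$ with $d_{i-1}\leq d_i\geq d_{i+1}$. Indeed, for such an index, Lemma \ref{lem:pivot} would show that both $\Pi_{i-1}$ and $\Pi_{i+1}$ are adjacent to $\Pi_i$ via a generator $g$ of $(\Pi_i)_-$. They would then be adjacent to each other via $g$, and $\Pi_i$ could be omitted.

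Since $\Pi_0$ is reduced, $d_0\leq d_1$. If $m\geq2$, the previous paragraph gives successively $d_1<d_2<\cdots<d_m$, which is impossible because $\Pi_m$ is reduced. Hence $m=1$, and $\Pi,\Pi'$ are adjacent via some $g$. Both are reduced, so they have the same degree. Applying Lemma \ref{lem:pivot} in both directions gives $\Pi_-=\kk g=\Pi'_-$.

The last assertion follows, since $\langle x_1,x_2\rangle$ is the only plane of degree one and it is reduced.
\end{proof}

The group $\aut(F_2)=\GL_2(\kk)$ preserves degrees and adjacency, hence acts on reduced planes. Combining Theorems \ref{thm:classification} and \ref{thm:normal} gives:

\begin{cor}
\label{cor:ranktwo}
The isomorphism classes of projective Leibniz algebras of rank two are in bijection with the $\GL_2(\kk)$-orbits of reduced planes, where two reduced planes are identified if they are adjacent. The free algebra corresponds to the plane of degree one.
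\end{cor}

The following criterion suffices for the applications.

\begin{prop}
\label{prop:criterion}
Let $(g,h)\in\N_2$ with $\deg g<\deg h$. If the word $\ell(g)$ is not a factor of the word $\ell(h)$, then $\langle g,h\rangle$ is reduced.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pivot}, an adjacent plane of smaller degree has the form $\langle g,h+z\rangle$, with $z\in(g)$ and $\deg(h+z)<\deg h$. Then $\ell(z)=\ell(h)$, so $\ell(g)$ is a factor of $\ell(h)$ by Proposition \ref{prop:shirshov}.
\end{proof}

\section{The examples}

The purpose of this Section is to prove Theorems \ref{THM:main} and \ref{THM:moduli}. The method is to construct an AC-trivial presentation with three generators, to eliminate one generator, and then to show that the resulting presentation is reduced.

\begin{nota}
Write $t:=x_1$, $y:=x_2$ and $x:=x_3$, so that $t>y$ and $F_2\subset F_3$ is generated by $t$ and $y$. For $a\in F_3$, put $a':=[a,y]=a\cdot y$. This defines a derivation, with $y'=0$.

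Fix $w\in[F_2,F_2]$. Since $[F_2,F_2]$ is the ideal of $F_2$ generated by $t'$, one can choose $u\in U_2$ with $w=t'\cdot u$.
\end{nota}

\subsection{A trivial presentation with three generators}

Consider the following elements of $F_3$:
\[
r_1:=x''-x,\qquad r_2:=t-[x,x'],\qquad r_3:=x-y-w.
\]
One has $[x,x']'=[x,x'']=[x,r_1]$. This gives the identity on which the construction depends:
\begin{equation}
\label{eqn:key}
t'=r_2\cdot y-r_1\cdot x.
\end{equation}

\begin{prop}
\label{prop:three}
The tuple $r=(r_1,r_2,r_3)$ belongs to $\N_3$. The Leibniz algebra $\g_r$ is free on three elements $X,Y,T$ that lift $x,y,t$, and
\begin{equation}
\label{eqn:relator}
e_3=X-Y-\Theta\cdot u,\qquad\text{where}\quad\Theta:=TY+XX+((X-Y)Y)(XY).
\end{equation}
\end{prop}

\begin{proof}
In the free $U_3$-module with basis $e_1,e_2,e_3$, set
\[
S:=e_3+(e_2\cdot y-e_1\cdot x)\cdot u,\qquad
X:=S\cdot y^2-e_1,\qquad
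T:=e_2-S\cdot yx,\qquad
Y:=X-S.
\]
Each of $(e_1,e_2,S)$, $(X,T,S)$ and $(X,Y,T)$ is a basis, being obtained from the preceding one by elementary operations.

Let $\pi$ be the module map to $F_3$ with $\pi(e_i)=r_i$. By (\ref{eqn:key}), $\pi(S)=r_3+t'\cdot u=x-y$, so that $\pi(S\cdot y)=x'$. Hence
\[
\pi(X)=x''-r_1=x,\qquad\pi(T)=r_2-[x',x]=t,\qquad\pi(Y)=y.
\]
Thus $\pi$ is surjective, i.e., $r\in\N_3$, and $\g_r$ is free on $X,Y,T$ by Proposition \ref{prop:universal}(3).

Finally, $e_1=S\cdot y^2-X$ and $e_2=T+S\cdot yx$, so
\[
e_2\cdot y-e_1\cdot x=T\cdot y+X\cdot x+(S\cdot y)\cdot(xy-yx).
\]
Since $S=X-Y$ and $\pi(XY)=[x,y]$, the right-hand side is $\Theta$. This proves (\ref{eqn:relator}).
\end{proof}

\subsection{Eliminating a generator}

Let $\rho:F_3\to F_2$ be the retraction with $\rho(x)=y+w$. Since $F_3$ is free on $t,y,r_3$, the kernel of $\rho$ is the ideal $(r_3)$. The images of $r_1$ and $r_2$ are
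\begin{equation}
\label{eqn:f}
f^w_1:=w''-w-y,\qquad f^w_2:=t+w''-[w,w'].
\end{equation}
As $r\in\N_3$ and $\rho(r_3)=0$, the pair $f^w:=(f^w_1,f^w_2)$ belongs to $\N_2$.

\begin{defn}
Set $\p_w:=\g_{f^w}$.
\end{defn}

\begin{prop}
\label{prop:stably}
There is an isomorphism $\p_w\amalg\leib(\kk)\cong\leib(\kk^3)$. Moreover, $\p_w$ has the presentation with generators $X,Y,T$ and the single relation $X=Y+\Theta\cdot u$.
\end{prop}

\begin{proof}
For $i=1,2$, one has $r_i-f^w_i\in\ker\rho=r_3\cdot U_3$. Hence the module $\g_r$ has a basis of the form $(e_1+e_3\cdot v_1,\ e_2+e_3\cdot v_2,\ e_3)$ that maps to $(f^w_1,f^w_2,r_3)$. With respect to the free generators $t,y,r_3$ of $F_3$, this tuple is the stabilization of $f^w$.

By Proposition \ref{prop:universal}(4), it follows that $\g_r\cong\p_w\amalg\leib(\kk)$, with the second factor generated by $e_3$. In particular, $\p_w$ is the quotient of $\g_r$ by the ideal generated by $e_3$. Both assertions now follow from Proposition \ref{prop:three}.
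\end{proof}

\begin{prop}
\label{prop:reduced}
Suppose that $w\neq0$, and let $d:=\deg w\geq2$. Then $\deg f^w_1=d+2<2d+1=\deg f^w_2$, and $\ell(f^w_1)$ is not a factor of $\ell(f^w_2)$. In particular, the plane spanned by $f^w$ is reduced.
\end{prop}

\begin{proof}
Let $\omega:=\ell(w)$. By Lemma \ref{lem:lyndon}, $\omega$ is unbordered and begins with $t$. Leading words are multiplicative, and $w'=wy-yw$ in $U_2$. Since $\omega y>y\omega$, one has $\ell(w')=\omega y$, and likewise $\ell(w'')=\omega yy$. Since $\omega\omega y>\omega y\omega$, one has $\ell([w,w'])=\omega\omega y$. As $d\geq2$, formula (\ref{eqn:f}) gives
\[
\ell(f^w_1)=\omega yy,\qquad\ell(f^w_2)=\omega\omega y.
\]

Suppose that $\omega yy$ occurs in $\omega\omega y$, preceded by $i$ letters. Comparing lengths gives $0\leq i\leq d-1$. If $i=0$, then the second copy of $\omega$ begins with $y$, which is false. If $i>0$, then the last $d-i$ letters of $\omega$ form a prefix of $\omega$, which is impossible since $\omega$ is unbordered. So there is no such occurrence, and Proposition \ref{prop:criterion} applies.
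\end{proof}

\begin{thm}
\label{thm:main}
For every $w\in[F_2,F_2]$, one has $\p_w\amalg\leib(\kk)\cong\leib(\kk^3)$. The algebra $\p_w$ is free if and only if $w=0$. For $w=t'$, it is the algebra $\p$ of Theorem \ref{THM:main}.
\end{thm}

\begin{proof}
The first and last assertions are given by Proposition \ref{prop:stably}, taking $u=1$ for the last. If $w=0$, then $f^w=(-y,t)$ is AC-trivial. If $w\neq0$, then $f^w$ spans a reduced plane of degree greater than one, by Proposition \ref{prop:reduced}. So $f^w$ is not AC-trivial, by Theorem \ref{thm:normal}, and $\p_w$ is not free, by Theorem \ref{thm:classification}.
\end{proof}

\begin{exam}
The case $w=t'$ gives the following presentation of the zero Lie algebra, with two generators and two relations:
\[
\langle\, t,y\mid t'''=t'+y,\quad t+t'''=[t',t'']\,\rangle .
\]
Over every field, it is not AC-trivial, although its stabilization is.
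\end{exam}

\subsection{Distinguishing the examples}

\begin{thm}
\label{thm:moduli}
Let $w,\ww\in[F_2,F_2]$ be non-zero and homogeneous, and let $d:=\deg w$. Then $\p_w\cong\p_{\ww}$ if and only if $\ww=w$ or $\ww=(-1)^{d-1}w$.
\end{thm}

\begin{proof}
The automorphism $t\mapsto-t$, $y\mapsto-y$ sends $f^w$ to $-f^{\ww}$, where $\ww=(-1)^{d-1}w$. So the condition is sufficient.

Conversely, suppose that $\p_w\cong\p_{\ww}$. Then $\phi(f^w)\sim f^{\ww}$ for some $\phi\in\GL_2(\kk)$. Both pairs span reduced planes, and in each pair the first entry has the smaller degree. By Theorem \ref{thm:normal}, there are scalars $c,c_1\in\kk^\times$ such that
\[
\phi(f^w_1)=c\,f^{\ww}_1,\qquad\phi(f^w_2)-c_1f^{\ww}_2\in(f^{\ww}_1).
\]
The first equation shows that $\deg\ww=d$. Its components of degrees $1$ and $d$ give $\phi(y)=cy$ and $\phi(w)=c\ww$. Its component of degree $d+2$ then reads $c^3\ww''=c\ww''$, so $c^2=1$. It follows that
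\[
\phi(f^w_2)=\phi(t)+c^3\ww''-c^3[\ww,\ww']=c\,f^{\ww}_2+\phi(t)-ct.
\]
Thus $(c-c_1)f^{\ww}_2+\phi(t)-ct$ belongs to $(f^{\ww}_1)$. If $c\neq c_1$, this element has leading word $\ell(f^{\ww}_2)$, which contradicts Propositions \ref{prop:reduced} and \ref{prop:shirshov}. So $c=c_1$. The element then has degree at most one, hence is zero by Proposition \ref{prop:shirshov}.

Therefore $\phi$ multiplies both $t$ and $y$ by $c=\pm1$, and $c\ww=\phi(w)=c^dw$.
\end{proof}

\begin{rem}
For $d\geq3$ odd, the homogeneous component of degree $d$ of $F_2$ thus parametrizes pairwise non-isomorphic stably free algebras. By Witt's formula, its dimension is asymptotic to $2^d/d$.
\end{rem}

\section{Applications}

This Section draws the consequences for retracts and automorphisms of free Leibniz algebras.

\begin{cor}
The algebra $\leib(\kk^n)$ has a retract that is not free if and only if $n\geq3$. In that case, it has infinitely many such retracts up to isomorphism.
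\end{cor}

\begin{proof}
For $n\geq3$, Theorem \ref{thm:main} gives $\leib(\kk^n)\cong\p_w\amalg\leib(\kk^{n-2})$, and Theorem \ref{thm:moduli} applies.

A retract of $\leib(\kk^n)$ has rank at most $n$. Projective algebras of rank at most one are free by Theorem \ref{thm:classification}, since $\N_1=\kk^\times x_1$. It remains to consider an idempotent endomorphism of $\leib(\kk^2)$ whose image has rank two. It induces the identity on $\gamma_1/\gamma_2$, hence on each $\gamma_c/\gamma_{c+1}$. As $\bigcap_c\gamma_c=0$, it is injective, so it is the identity.
\end{proof}

An automorphism of $\leib(V)$ is \emph{linear} if it is induced by an element of $\GL(V)$.

\begin{cor}
\label{cor:linear}
Let $n\geq3$ and $\zeta\in\kk\setminus\{0,1\}$. For each non-zero $w\in[F_2,F_2]$, there is an automorphism $\tau_w$ of $\leib(\kk^n)$, of the same order as $\zeta$, that is not conjugate to a linear automorphism. The $\tau_w$, for $w$ homogeneous of odd degree, are pairwise non-conjugate.
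\end{cor}

\begin{proof}
Identify $\leib(\kk^n)$ with $\p_w\amalg\leib(\kk^{n-2})$. Let $\tau_w$ be the identity on $\p_w$ and multiply each of the $n-2$ free generators by $\zeta$.

For an automorphism $\tau$, let $Q(\tau)$ be the quotient by the ideal generated by the elements $\tau(a)-a$. Up to isomorphism, it depends only on the conjugacy class of $\tau$. If $\tau\in\GL(V)$, then $Q(\tau)=\leib(V/(\tau-1)V)$ is free. On the other hand, $Q(\tau_w)=\p_w$, since $\zeta\neq1$. The result follows from Theorems \ref{thm:main} and \ref{thm:moduli}.
\end{proof}

\begin{rem}
\label{rem:open}
By Theorem \ref{thm:classification}(3), all projective Leibniz algebras of finite rank are stably free if and only if the stable Andrews--Curtis conjecture holds for Lie algebras. The methods of this paper do not decide this. The obstacle is that an ideal with two or more generators can contain elements of unexpectedly small degree, as (\ref{eqn:key}) illustrates, so the proof of Lemma \ref{lem:pivot} does not extend.

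Here is a test case in characteristic other than two. Put $z:=[t,y]$ and
\[
f:=(\,t-[t,z],\ y-[y,z]\,).
\]
Modulo these relators, $0=[[t,y],z]=2z$, so $f\in\N_2$. Every non-zero element of the plane spanned by $f$ has degree three, so the plane is reduced by Lemma \ref{lem:pivot}. Thus $\g_f$ is projective and not free. Whether it is stably free is left open.
\end{rem}

\appendix

\section{Leading words of Lie polynomials}

This Appendix records the facts about leading words that are used in Part 2. They are due to Shirshov \cite{Sh62}; short proofs are included for convenience.

A word is \emph{unbordered} if no non-empty proper prefix of it is also a suffix. The starting point is the triangularity of the Lyndon basis \cite[Theorem 5.1]{Reu}. With the ordering used here, it implies that the leading word of a non-zero element of $F_n$ is strictly greater than each of its non-trivial cyclic rotations.

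\begin{lem}
\label{lem:lyndon}
For $0\neq g\in F_n$, the word $\omega:=\ell(g)$ is unbordered. If $n=2$ and $\deg g\geq2$, then $\omega$ begins with $x_1$.
\end{lem}

\begin{proof}
Suppose that $\omega=pa=bp$, with $p,a,b$ non-empty. Comparing $\omega=bp$ with the rotation $ap$ gives $b>a$. Comparing $\omega=pa$ with the rotation $pb$ gives $a>b$. This is a contradiction.

If $n=2$ and $\deg g\geq2$, then $\omega$ is not a power of $x_2$, so some rotation of it begins with $x_1$. As $\omega$ is the greatest of its rotations, it begins with $x_1$.
\end{proof}

\begin{prop}
\label{prop:shirshov}
Let $0\neq g\in F_n$ and $0\neq z\in(g)$. Then $\ell(g)$ is a factor of $\ell(z)$. Moreover, either $z\in\kk g$ or $\deg z>\deg g$.
\end{prop}

\begin{proof}
The Lie ideal $(g)$ is contained in the two-sided ideal $U_ngU_n$. Consider the rewriting rule that uses $g$ to replace $\ell(g)$ by a combination of smaller words. Since $\ell(g)$ is unbordered, this rule has no ambiguities. By the diamond lemma \cite[Theorem 1.2]{Ber}, the words that do not have $\ell(g)$ as a factor form a basis of $U_n/U_ngU_n$.

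If $\ell(z)$ were such a word, it would survive the rewriting of $z$, so $z$ would be non-zero in the quotient. This proves the first assertion.

If $\deg z\leq\deg g$, it follows that $\ell(z)=\ell(g)$. For a suitable scalar $c$, the element $z-cg\in(g)$ then involves only words smaller than $\ell(g)$. It is therefore zero, by the first assertion.
\end{proof}

\end{document}
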